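# Singular sets as cusps: a short proof of the Eskin–Oh equidistribution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Eskin and Oh on the equidistribution of integer points on dilates of a homogeneous variety with semisimple stabilizer. The new step is a rescaling that turns neighbourhoods of the singular set into neighbourhoods of the cusp in an auxiliary space of lattices. One non-divergence lemma then rules out both escape of mass and concentration on intermediate orbits. We use neither the Dani–Margulis linearization theorem nor a spectral gap. The non-divergence lemma and the case of Ratner's theorem that we need are proved in full.

## 1. Introduction

### The theorem

Let $\mathbf G$ be a connected semisimple $\mathbb Q$-group and $G$ an open subgroup of $\mathbf G(\mathbb R)$. Let $\mathbf G$ act on the right on $V$ by a $\mathbb Q$-representation. Fix $v_0\in V(\mathbb Z)$ with Zariski closed orbit $V_1=v_0G$, not a point. Assume that its stabilizer $H$ is semisimple without compact factors. Write $H_y$ for the stabilizer of $y\in V_1$, and $Z$ for the centralizer in $G$ of the identity component $H^0$.

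Let $1=\lambda_1<\lambda_2<\cdots$. Let $\Gamma\subset G\cap\mathbf G(\mathbb Q)$ be an arithmetic group preserving $V(\mathbb Z)$, and let $\mathcal O_m\subset V(\mathbb Z)\cap\lambda_mV_1$ be nonempty and $\Gamma$-invariant. Put
$$P_m=\lambda_m^{-1}\mathcal O_m\subset V_1,\qquad X=\Gamma\backslash G.$$
Fix an invariant measure $\mu$ on $V_1=H\backslash G$, and compatible Haar measures $\mu_G,\mu_H$ with $\mu_G(X)=1$.

By [BH], $P_m$ is a finite union of $\Gamma$-orbits $O$, and each
$$Y_O=\{\Gamma g^{-1}:v_0g\in O\}$$
is an $H$-orbit of finite volume $\omega(O)$. Extend $\omega$ additively to unions of orbits. *Proportions* of orbits in $P_m$ are always weighted by $\omega$. A property holds for a *positive proportion* of orbits if its proportion has positive upper limit as $m\to\infty$.

**Definition.** The sequence $(P_m)$ is *focused* if there exist

- a proper closed connected subgroup $L\subset G^0$ in which $L\cap\Gamma$ is a Zariski dense lattice,
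- an element $g\in G$ with $g^{-1}H^0g\subset L$, and a compact set $C\subset v_0ZgL$,

with the following property. For every compact $\Omega\subset V_1$ there is a finite set $\Phi\subset\Gamma$ such that a positive proportion of orbits satisfy
$$O\cap\Omega\subset C(L\cap\Gamma)\Phi. \tag{1}$$

**Theorem 1** (Eskin–Oh [EO]). *Assume one of the following.*

*(a) The sequence $(P_m)$ is not focused.*

*(b) $H^0$ is a maximal closed connected subgroup of $G^0$, and no set occurs infinitely often in the sequence $(P_m)$.*

*Let $\Omega\subset V_1$ be compact with $\mu(\partial\Omega)=0$. If $V_1=v_0G^0\Gamma$, for instance if $G$ or $V_1$ is connected, then*
$$\frac{\#(P_m\cap\Omega)}{\omega(P_m)}\longrightarrow\mu(\Omega).$$
*In general, let $V'$ be one of the finitely many $G^0\Gamma$-orbits in $V_1$, and put $X'=\{\Gamma g^{-1}:v_0g\in V'\}$. For $\Omega\subset V'$,*
$$\#(P_m\cap\Omega)=\frac{\omega(P_m\cap V')}{\mu_G(X')}\,\mu(\Omega)+o(\omega(P_m)). \tag{2}$$

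The number $\omega(P_m)$ is unchanged when $\Gamma$ is replaced by a subgroup of finite index. So, as in [EO], it suffices to have (a) for one choice of $\Gamma$.

### Two points about the statement

First, the arXiv version of [EO] defines focusing with a single element $\gamma_\Omega$ in place of $\Phi$. Its proof obtains a finite set and replaces it by one element in the last step. The finite set is necessary, since the theorem is false without it.

To see this, let $G=\mathrm{SL}_2(\mathbb R)^2$ act on $2\times2$ matrices by $v(a,b)=a^{-1}vb$. Take $v_0=I$, $\Gamma=\mathrm{SL}_2(\mathbb Z)^2$, $\lambda_m=m$ and $\mathcal O_m=m\,\mathrm{SL}_2(\mathbb Z)$. Then $P_m$ is one fixed discrete orbit and does not equidistribute. But $L$ must equal $g^{-1}Hg$, so $C(L\cap\Gamma)\gamma_\Omega$ has at most two points. The one-element condition therefore fails as soon as $\Omega$ contains three points of $P_m$.

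Second, [EO] passes to the individual $G^0$-orbits at the start of its proof. Formula (2) records the weights that this produces. They are needed because $P_m$ may miss some $V'$ entirely.

### Previous proofs

The proof in [EO] uses the uniform equidistribution theorem of Dani and Margulis [DM]. That theorem rests on Ratner's measure classification [Ra] and on the linearization method. For (b), [EO] also uses a finiteness theorem from [DM] and the Kazhdan–Margulis covolume bound. Quoting Mozes–Shah [MS] shortens the deduction, but their theorem has the same foundations.

For semisimple acting groups, measure classification has a short proof, given by Einsiedler [Ei] and in [EMV, §2]. The remaining difficulty is that a limit of ergodic measures might have ergodic components on intermediate orbits. Einsiedler, Margulis and Venkatesh [EMV, §2] exclude this by property $(\tau)$, a deep result on automorphic forms. They work with congruence lattices and finite $Z$.

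Wieser [Wi] allows arbitrary $Z$ and obtains a rate. He uses property $(\tau)$, effective linearization [LMMS] and an effective closing lemma.

### What is new

Proposition 4 resolves this remaining difficulty with one rescaling and Minkowski's theorem. It replaces both linearization and property $(\tau)$, and it allows every centralizer and every arithmetic lattice. It also applies directly to non-ergodic measures, such as the averages in Theorem 1. I have not found this reduction in the literature. It is in the spirit of Dani's correspondence [D1]. Scalings that commute with a semisimple group are used for a different purpose in [ZZ].

The other steps are short forms of known arguments, credited where they occur. In (b), the finiteness and covolume theorems are replaced by the fact that a cardinality is an integer. As in [EO], no rate is obtained.

### Background used

We use Birkhoff's theorem, Poincaré recurrence, ergodic decomposition, complete reducibility, and the following classical facts.

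- **Mautner phenomenon** [Mo]. Fix a one-parameter unipotent subgroup $U=\{u_t\}\subset H^0$ with nontrivial component in every simple factor. Its conjugates generate $H^0$, and every ergodic $H^0$-invariant probability measure is $U$-ergodic.
- **Minkowski.** A lattice of rank $k$ and covolume at most $s^k$ has a nonzero vector of length at most $\sqrt k\,s$.
- **Mahler's criterion** [Bo]. Let $\mathfrak g_{\mathbb Z}$ be a $\Gamma$-invariant rational lattice in $\mathfrak g=\operatorname{Lie}G$. The points $\Gamma g$ for which $g^{-1}\mathfrak g_{\mathbb Z}g$ has no nonzero vector shorter than $\delta$ form a compact set.
- **Chevalley.** Every $\mathbb Q$-subgroup of $\mathbf G$ is the stabilizer of a rational line in some $\mathbb Q$-representation.
- **Borel–Harish-Chandra** [BH]. Arithmetic subgroups of connected $\mathbb Q$-groups without nontrivial characters are lattices. A closed $\mathbf G$-orbit in a $\mathbb Q$-representation contains finitely many $\Gamma$-orbits of integer vectors.
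- **Borel density.** A lattice in a connected linear semisimple group without compact factors is Zariski dense.

Part (b) also uses Luna's criterion for closed orbits, stated in §7.

## 2. The dynamical statement

An *integral representation* is a Euclidean space $E=\mathbb R^n$ with a linear right action of $\mathbf G$, defined over $\mathbb Q$, such that $\Gamma$ preserves $\mathbb Z^n$. There are countably many of these, and every $\mathbb Q$-representation is isomorphic to one. If $E$ is integral, so is its exterior algebra $\wedge E$.

For $x=\Gamma g$ put $\Lambda_x=\mathbb Z^ng$ and
$$\operatorname{ht}_E(x)=\inf\{|w|:\ w\in\Lambda_x\cap E^{H^0},\ w\notin E^G\}\in(0,\infty].$$
Here superscripts denote fixed vectors. The function $\operatorname{ht}_E$ is $H^0$-invariant. The *singular set* consists of the points where some $\operatorname{ht}_E$ is finite.

**Theorem 2.** *Let $\sigma_m$ be $H^0$-invariant probability measures on $X$. Suppose that*
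$$\sigma_m\{\operatorname{ht}_E\le R\}\to0\quad\text{for every integral representation $E$ and every $R>0$.} \tag{3}$$
*Then $(\sigma_m)$ is tight, and every limit point is $G^0$-invariant.*

We prove this in §§3–5. **In those three sections we write $H$ for $H^0$.**

## 3. Non-divergence

A subspace $W$ is *rational* for a lattice $\Lambda\subset\mathbb R^n$ if $W\cap\Lambda$ spans it. Its *covolume* is the length of the wedge $w_W$ of a basis of $W\cap\Lambda$. The zero subspace has covolume $1$.

The following lemma is due to Margulis and Dani [Ma, D2]. The proof is a compressed form of the usual induction [KM], organized around submodularity (compare [EMM, Sa]).

**Lemma 3.** *For every $n$ and $\varepsilon\in(0,1)$ there is $\delta>0$ with the following property. Let $u_t$ be a one-parameter unipotent group acting on $\mathbb R^n$. Let $\Lambda$ be a lattice, not necessarily unimodular, whose $u_t$-invariant rational subspaces all have covolume at least $1$. Then for all large $T$,*
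$$\bigl|\{t\in[0,T]:\Lambda u_t\text{ has a nonzero vector shorter than }\delta\}\bigr|\le\varepsilon T.$$

*Proof.* All subspaces below are rational. Put $d_W(t)=|w_Wu_t|$. We use two elementary facts. The first is
$$d_{W\cap M}\,d_{W+M}\le d_W\,d_M. \tag{4}$$
To see it, project orthogonally along $(W\cap M)u_t$ and apply Hadamard's inequality.

The second follows from Lagrange interpolation, since $w_Wu_t$ is a polynomial of degree at most $n^2$. There is $\eta(\varepsilon)\in(0,1]$, depending also on $n$, such that for every bounded interval $I$,
$$d_W\ge\eta(\varepsilon)\sup_I d_W\quad\text{outside a subset of $I$ of measure at most }\varepsilon|I|. \tag{5}$$

**Claim.** For $k\ge1$, $c>0$ and $\varepsilon\in(0,1)$ there is $\delta_k(c,\varepsilon)\in(0,c]$ as follows. Suppose that $A\subset B$, that $\dim B/A\le k$, and that $\sup_I d_W\ge c$ whenever $A\subsetneq W\subsetneq B$. Then, for $t\in I$ outside a set of measure at most $\varepsilon|I|$,
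$$d_A(t),\,d_B(t)\ge c\quad\Longrightarrow\quad d_W(t)\ge\delta_k(c,\varepsilon)\ \text{ for all }A\subset W\subset B.$$

For $k=1$ take $\delta_1=c$. For $k>1$, consider the maximal dyadic subintervals $J\subset I$ on which $\sup_J d_M<c$ for some $A\subsetneq M\subsetneq B$. They are disjoint. By continuity, the implication holds outside their union with $c$ in place of $\delta_k$.

Fix such $J$ and $M$. By hypothesis $J\ne I$. By maximality, every $d_W$ with $A\subsetneq W\subsetneq B$ has supremum at least $c$ on the parent of $J$. By (5), each of these functions is at least $c'=\eta(\varepsilon/6)c$ on $J$, outside a set of measure at most $\varepsilon|J|/3$. In particular, each has supremum at least $c'$ on $J$.

Apply the induction hypothesis on $J$ to the pairs $(A,M)$ and $(M,B)$, with parameters $(c',\varepsilon/3)$. Discard the two exceptional sets and the set where $d_M<c'$. Their total measure is at most $\varepsilon|J|$. At any remaining $t\in J$ with $d_A(t),d_B(t)\ge c$, inequality (4) gives
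$$d_W(t)\ge\frac{d_{W\cap M}(t)\,d_{W+M}(t)}{d_M(t)}\ge\frac{\delta_{k-1}(c',\varepsilon/3)^2}{c}=:\delta_k(c,\varepsilon)$$
for all $A\subset W\subset B$. Summing over $J$ proves the claim.

Only finitely many $W$ have $d_W(0)<1$. None of them is invariant, so each corresponding $d_W$ is unbounded on $[0,\infty)$. Hence for large $T$ we have $\sup_{[0,T]}d_W\ge1$ for every $W$. Apply the claim with $A=0$, $B=\mathbb R^n$ and $c=1$. The functions $d_A,d_B$ are constant and at least $1$, so the conclusion for lines $W$ is the lemma. ∎

## 4. The singular set as a cusp

Let $E=\mathbb R^n$ be an integral representation with $E^G=0$. Write $E=E^H\oplus E'$, where $E'$ is the sum of the nontrivial irreducible $H$-submodules. For $s\ge1$ define a linear map of $E$ by
$$a_s=s^{-1}\ \text{ on }E^H,\qquad a_s=s^{n}\ \text{ on }E'.$$
This map commutes with $H$, although it need not come from $G$. It shortens $H$-fixed vectors. It does not decrease volume on any $H$-invariant subspace that is not contained in $E^H$.

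Fix $\varepsilon$, let $\delta$ be given by Lemma 3, and consider the open set
$$B_s=\{x\in X:\Lambda_xa_s\text{ has a nonzero vector shorter than }\delta\}.$$
It contains $\{\operatorname{ht}_E<\delta s\}$. The key point is that $\delta$ does not depend on $s$.

**Proposition 4.** *For every $H$-invariant probability measure $\nu$ on $X$ and every $s\ge1$,*
$$\nu(B_s)\le\varepsilon+\nu\{\operatorname{ht}_{\wedge E}<1\}+\nu\{\operatorname{ht}_E\le\sqrt n\,s\}.$$

*Proof.* For $\nu$-almost every $x$, the following holds:
$$\text{every $U$-invariant $\Lambda_x$-rational subspace is $H$-invariant.} \tag{6}$$
Indeed, for a fixed subspace $W$, the elements $h\in H$ for which $Wh$ is $U$-invariant form a real analytic subset of $H$. This subset is null unless it is all of $H$. In that case $W$ is invariant under all conjugates of $U$, hence under $H$. A lattice has countably many rational subspaces, so for every $x$ the point $xh$ satisfies (6) for almost every $h$. Now use Fubini's theorem and the invariance of $\nu$.

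Let $X_0$ be the $U$-invariant set of points that satisfy (6), $\operatorname{ht}_{\wedge E}\ge1$ and $\operatorname{ht}_E>\sqrt n\,s$. We check that Lemma 3 applies to $\Lambda_xa_s$ for every $x\in X_0$.

Since $a_s$ commutes with $U$, a nonzero $U$-invariant rational subspace for $\Lambda_xa_s$ has the form $Wa_s$, where $W$ is $U$-invariant and $\Lambda_x$-rational. By (6), $W$ is $H$-invariant. Thus $W=W_0\oplus W'$ with $W_0\subset E^H$ and $W'\subset E'$, and
$$\operatorname{covol}\bigl((W\cap\Lambda_x)a_s\bigr)=s^{\,n\dim W'-\dim W_0}\,|w_W|.$$

- Suppose $W'\ne0$. Then the power of $s$ is at least $1$. The vector $w_W$ is $H$-fixed, because $H$ has no nontrivial characters. If it is $G$-fixed, it is a nonzero integer vector. Otherwise its length is at least $\operatorname{ht}_{\wedge E}(x)$. In both cases $|w_W|\ge1$.
- Suppose $W'=0$. Then every nonzero vector of $W\cap\Lambda_x$ has length at least $\operatorname{ht}_E(x)>\sqrt n\,s$. Minkowski's theorem gives $|w_W|\ge s^{\dim W_0}$.

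So the covolume is at least $1$, as required. By invariance,
$$\nu(B_s\cap X_0)=\int_{X_0}\frac1T\bigl|\{t\in[0,T]:xu_t\in B_s\}\bigr|\,d\nu(x).$$
Since $\Lambda_{xu_t}a_s=\Lambda_xa_su_t$, Lemma 3 shows that the integrand has upper limit at most $\varepsilon$ as $T\to\infty$. The integrand is bounded, so Fatou's lemma gives $\nu(B_s\cap X_0)\le\varepsilon$. ∎

## 5. Measures off the singular set

The next proposition is the case of Ratner's theorem that we need. Steps 1 and 2 are her shearing argument, in the simplified form of [Ei] and [EMV, §2]. Step 3 is Furstenberg's argument for Borel density.

**Proposition 5.** *Let $\nu$ be an ergodic $H$-invariant probability measure on $X$ that is not $G^0$-invariant. Then $\operatorname{ht}_E<\infty$ almost everywhere, for some integral representation $E$ with $E^G=0$.*

*Proof.* Let $S\supset H$ be the identity component of the stabilizer of $\nu$. Write $\mathfrak g=\mathfrak s\oplus\mathfrak r$, where $\mathfrak s=\operatorname{Lie}S$ and $\mathfrak r\neq0$ is $H$-invariant. Choose $r>0$ so that $\exp v$ does not preserve $\nu$ when $v\in\mathfrak r$ and $0<|v|\le r$.

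By the Mautner phenomenon and Birkhoff's theorem, almost every point is *generic*, meaning that its forward $U$-orbit equidistributes for $\nu$. Choose a compact set $K$ of generic points with $\nu(K)>3/4$. By Birkhoff's theorem again, there are $T_0$ and a compact set $F\subset K$ with $\nu(F)>2/3$ such that
$$|\{t\in[0,T]:xu_t\in K\}|\ge\tfrac34T\qquad(x\in F,\ T\ge T_0). \tag{7}$$

**Step 1. If $x$ and $x\exp v$ lie in $F$, and $v\in\mathfrak r$ is small enough, then $v=0$.**

If $x$ and $xz$ are generic and $z$ commutes with $U$, then $z$ preserves $\nu$. So the compact set
$$D=\{v\in\mathfrak r:\ |v|\le r,\ K\exp v\cap K\ne\emptyset\}$$
contains no nonzero $U$-fixed vector.

Suppose that $x_i,\ x_i\exp v_i\in F$ with $0\ne v_i\to0$ in $\mathfrak r$. For large $i$ we have $v_i\in D$, so the polynomial $v_i(t)=\operatorname{Ad}(u_{-t})v_i$ is not constant. Let $T_i$ be the first positive time at which its norm is $r$. Then $T_i\to\infty$.

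The polynomials $q_i(\tau)=v_i(T_i\tau)$ have bounded degree and supremum norm $r$ on $[0,1]$. Along a subsequence they converge to a nonzero polynomial $q$. All values of $q$ are $U$-fixed, because
$$\operatorname{Ad}(u_{-t})q_i(\tau)=q_i(\tau+t/T_i).$$

On the other hand, $x_i\exp(v_i)u_t=x_iu_t\exp v_i(t)$. By (7), for large $i$ we have $q_i(\tau)\in D$ on a subset of $[0,1]$ of measure at least $1/2$. The points lying in infinitely many of these subsets also form a set of measure at least $1/2$. At such points $q(\tau)\in D$, so $q(\tau)=0$. This contradicts $q\ne0$.

**Step 2. The measure $\nu$ is carried by one $S$-orbit.**

Let $B$ be a small ball about $e$ in $S$, with Haar measure normalized so that $B$ has measure $1$. Put $B(x)=\{b\in B:xb\in F\}$. By $S$-invariance, the average measure of $B(x)$ is $\nu(F)$. Hence the set $F'$ of points $x$ for which $B(x)$ has measure greater than $2/3$ satisfies $\nu(F')>0$.

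For $g$ near $e$ and $b\in B$, the inverse function theorem gives $\phi_g(b)\in S$ and $v_g(b)\in\mathfrak r$ with
$$g\,\phi_g(b)=b\exp v_g(b).$$
As $g\to e$, we have $v_g\to0$ and $\phi_g\to\mathrm{id}$ in $C^1$ on a neighbourhood of $\overline B$.

Suppose that $x,xg\in F'$ with $g$ close enough to $e$. Then $\phi_g(B(x))$ fills more than half of $B$, so it meets $B(xg)$. Thus, for some $b$, both $xb$ and $xb\exp v_g(b)$ lie in $F$. Step 1 gives $v_g(b)=0$, so $g\in S$.

It follows that $F'$ is covered by countably many $S$-orbits. One of them has positive measure, and hence full measure by ergodicity.

**Step 3. This orbit is singular.**

Write the orbit as $\Gamma gS$, and put $\Delta=S\cap g^{-1}\Gamma g$. We regard $\nu$ as an $S$-invariant probability measure on $\Delta\backslash S$, where it has full support.

The group $S$ is not Zariski dense in $\mathbf G$. Otherwise $\mathfrak s$ would be an ideal, and $S$, hence $\mathbf G$, would centralize the nonzero complementary ideal. So the Zariski closure of $g\Delta g^{-1}\subset\Gamma$ is a proper $\mathbb Q$-subgroup. By Chevalley's theorem it preserves a line $\mathbb Rp$ in an integral representation $E$, with $p$ an integer vector outside $E^G$. Projecting to the invariant complement of $E^G$, we may assume that $E^G=0$.

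The map $\Delta s\mapsto\mathbb R\,pgs$ pushes $\nu$ to a $U$-invariant probability measure on $\mathbb P(E)$. Every $U$-orbit in $\mathbb P(E)$ converges as $t\to\infty$, so every recurrent point is fixed. By Poincaré recurrence and unipotence, $pgs$ is $U$-fixed for almost every $s\in S$. By continuity this holds for every $s$.

Since $H\subset S$, each $pgs$ is then fixed by all $H$-conjugates of $U$, hence by $H$. So $\operatorname{ht}_E$ is finite on $\Gamma gS$. ∎

**Proof of Theorem 2.** By (3) and Proposition 4,
$$\limsup_m\sigma_m(B_s)\le\varepsilon$$
for every $E$ with $E^G=0$, every $\varepsilon$ and every $s\geq 1$. Taking $E=\mathfrak g$ and $s=1$ gives tightness, by Mahler's criterion.

Let $\sigma$ be a limit point. Since $B_s$ is open,
$$\sigma\{\operatorname{ht}_E<\delta s\}\le\sigma(B_s)\le\varepsilon.$$
Let $s\to\infty$, and then $\varepsilon\to0$. This gives $\sigma\{\operatorname{ht}_E<\infty\}=0$. There are countably many $E$, so almost every ergodic component of $\sigma$ gives measure zero to all these sets. By Proposition 5, these components are $G^0$-invariant. ∎

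## 6. Counting

From now on $H$ is again the full stabilizer. Call an orbit $O$ *$(E,R)$-low* if $\operatorname{ht}_E\le R$ somewhere on $Y_O$. Explicitly, this means that for every $y\in O$ there are $g\in G$ and an integer vector $p\in E\setminus E^G$ with
$$y=v_0g,\qquad H_y^0\text{ fixes }p,\qquad |pg^{-1}|\le R. \tag{8}$$
Here $g$ may be replaced by any element of $H^0g$.

**Lemma 6.** *Let $(P_m)$ be any sequence of nonempty finite unions of orbits of finite weight. If the proportion of $(E,R)$-low orbits tends to $0$ for all $E$ and $R$, then (2) holds.*

*Proof.* This is the standard unfolding argument [DRS, EO]. Let $\sigma_m$ be the sum of the volume measures on the $Y_O$ with $O\subset P_m$, divided by $\omega(P_m)$. These measures satisfy (3).

It suffices to prove (2) along subsequences on which $\sigma_m$ converges. By Theorem 2, the limit is a probability measure invariant under $G^0H$. This group is transitive on the open and closed set $X'$. So the limit equals $c\,\mu_G$ on $X'$, where
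$$c=\lim_m\frac{\omega(P_m\cap V')}{\omega(P_m)\,\mu_G(X')}.$$

Every $\varphi\in C_c(V')$ has the form $\varphi(v_0g)=\int_Hf(hg)\,d\mu_H(h)$, with $f\in C_c(G)$ supported above $V'$. Put $\psi(\Gamma g^{-1})=\sum_{\gamma\in\Gamma}f(g\gamma)$, so that $\psi\in C_c(X')$. Unfolding gives $\int_{Y_O}\psi=\sum_{y\in O}\varphi(y)$. Therefore
$$\frac1{\omega(P_m)}\sum_{y\in P_m}\varphi(y)=\int\psi\,d\sigma_m\longrightarrow c\int_Gf\,d\mu_G=c\int\varphi\,d\mu.$$
Approximating $1_\Omega$ from above and below gives (2). ∎

## 7. Proof of Theorem 1

In each case we verify the hypothesis of Lemma 6.

### Case (a)

For each compact $\Omega\subset V_1$, choose a compact set $Q_\Omega\subset G$ with
$$\{g:v_0g\in\Omega\}\subset H^0Q_\Omega.$$

First apply non-focusing to $L=H_y^0$ and $C=\{y\}$, for any $y\in P_1$. An orbit that misses $\Omega$ satisfies (1) trivially. So there is a compact set $\Omega_0$ such that the proportion of orbits missing $\Omega_0$ tends to $0$. Put $Q=Q_{\Omega_0}$.

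Suppose that a positive proportion of orbits are $(E,R)$-low. We show that $(P_m)$ is focused.

*The group $L$.* If a low orbit contains $y\in\Omega_0$, we can take $g\in Q$ in (8). This leaves finitely many possibilities for $p$. So, for one vector $p\notin E^G$, a positive proportion of orbits meet
$$A=\Bigl\{y\in\Omega_0\cap\bigcup_mP_m:\ H_y^0\text{ fixes }p\Bigr\}.$$
Let $\mathbf L$ be the Zariski closure of the group generated by the $H_y^0\cap\Gamma$, for $y\in A$. By Borel density, it is also the Zariski closure of the group generated by the $H_y^0$. Hence it is a connected $\mathbb Q$-group without nontrivial characters. It is proper because it fixes $p$. Put $L=\mathbf L(\mathbb R)^0$. Then $L\cap\Gamma$ is a lattice in $L$ by [BH], and it is Zariski dense by construction.

*The set $C$.* Consider the closed set
$$N=\{g\in G:g^{-1}H^0g\subset L\}.$$
Each double coset $ZgL\subset N$ is open in $N$ (compare [EMS, Lemma 5.1]). Indeed, put $L'=gLg^{-1}\supset H^0$, and choose an $H^0$-invariant complement $\mathfrak r$ to its Lie algebra. Every element near $g$ has the form $\exp(v)g\ell$, with $v\in\mathfrak r$ small and $\ell\in L$. If this element lies in $N$, then $H^0$ fixes the coset $\exp(v)L'$. The map $v\mapsto\exp(v)L'$ is $H^0$-equivariant and injective near $0$. So $H^0$ fixes $v$, and $\exp v\in Z$.

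These double cosets partition $N$, so they are also closed. Thus $N\cap Q$ is a finite union of compact sets, each contained in one double coset. Since $A\subset v_0(N\cap Q)$, one of these compact sets $D\subset ZgL$ has the property that a positive proportion of orbits meet $C=v_0D$.

*The set $\Phi$.* Let $\Omega$ be compact. Suppose that $d\in D$, $\gamma\in\Gamma$ and $v_0d\gamma\in\Omega$. Then
$$\gamma\in d^{-1}H^0Q_\Omega\subset LD^{-1}Q_\Omega.$$
Since $\mathbf L$ has no nontrivial characters, Chevalley's theorem makes it the stabilizer of an integer vector $q$ in an integral representation. The integer vector $q\gamma$ lies in the compact set $qD^{-1}Q_\Omega$, so it has finitely many possible values. Also, $L\cap\Gamma$ has finite index in the stabilizer of $q$ in $\Gamma$. Hence $\gamma\in(L\cap\Gamma)\Phi$ for a finite set $\Phi\subset\Gamma$ independent of $d$.

Every orbit that meets $C$ therefore satisfies (1). So $(P_m)$ is focused, a contradiction. ∎

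### Case (b)

The group $H^0$ is not normal in $G^0$, since a nontrivial connected semisimple group has nontrivial proper closed connected subgroups. By maximality, $H^0$ therefore has finite index in its normalizer.

Luna's criterion [Lu] states that if a reductive subgroup of $\mathbf G(\mathbb C)$ has finite index in its normalizer, then every vector it fixes in a rational representation has closed $\mathbf G(\mathbb C)$-orbit.

*Only finitely many orbits are $(E,R)$-low.* By Luna's criterion, the vectors $p$ in (8) have closed orbits. Closed orbits are separated by finitely many invariant polynomials $f_j$ with integer coefficients. The values $f_j(p)=f_j(pg^{-1})$ are bounded integers. So these vectors lie in finitely many closed orbits, and hence in finitely many $\Gamma$-orbits by [BH].

By maximality, $H_y^0$ is the identity component of the stabilizer of $p$. Since $H^0$ has finite index in its normalizer, each $p$ corresponds to finitely many $y$. This proves the assertion.

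It remains to show that $\omega(P_m)\to\infty$, for then the proportion of low orbits tends to $0$.

*For each $b>0$, only finitely many orbits have weight at most $b$.* Otherwise, take distinct such orbits $O_i$, all in one $V'$. By the preceding assertion, Lemma 6 applies to the sequence $(O_i)$. Choose a closed ball $\Omega\subset V'$ with $0<\mu(\Omega)<\mu_G(X')/b$. Then (2) gives
$$0<\#(O_i\cap\Omega)<1$$
for large $i$, which is impossible.

Consequently, only finitely many distinct sets $P_m$ have weight at most $b$. Each occurs finitely often, so $\omega(P_m)\to\infty$. ∎
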